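\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\V}{\mathscr{V}}

\title{The Hamilton-Jacobi-Bellman Equation in Stochastic Multisector Economic Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study concave capital accumulation models with any number of capital goods, unbounded utility, and a Markov shock that may be degenerate or have jumps. Without assuming that optimal plans exist or are interior, we prove that the value function is a classical solution to the Hamilton-Jacobi-Bellman (HJB) equation, and that it is the least increasing concave solution satisfying a growth condition. Under an Inada condition, which is void when investment is irreversible, it is the only such solution. No boundary condition is imposed. This settles the stochastic and multidimensional problem left open by Hosoya. We also show that the textbook real business cycle model has a continuum of smooth increasing concave solutions if productivity is a finite Markov chain, and exactly one of polynomial growth if log productivity is an Ornstein-Uhlenbeck process.
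\end{abstract}

\section{Introduction}
Continuous-time macroeconomic models are usually solved through their HJB equations; see Achdou et al.\ \cite{ABLLM}. This practice rests on two claims: the value function solves the equation, and an economically reasonable solution must be the value function. Hosoya \cite{H1} showed that both can fail in the Ramsey model. He then established both for deterministic models with one capital good, taking ``reasonable'' to mean increasing, concave, and of moderate growth. He explained that his original target had been the stochastic models of business cycle theory, and he left the stochastic and multidimensional cases open in \cite{H1} and again in \cite{H2}.

Three obstacles arise in these cases. The noise does not act on capital, so ellipticity gives no regularity in the capital stocks. With several sectors, optimal investment can be at a corner, so the envelope theorem of Benveniste and Scheinkman \cite{BS} is unavailable. Finally, the policy derived from an arbitrary solution may exhaust some capital good. Hosoya excludes this by comparing the direction in which capital moves with that in which its price moves. With shocks or several goods, concavity no longer ties these directions together.

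We overcome these obstacles for any number of capital goods and a general Markov shock. Theorem \ref{T1} states that the value function is a classical solution. Theorem \ref{T2} states that it is the least increasing concave solution of moderate growth, and the only one under an Inada condition. Corollary \ref{C1} shows that an interior path generated by the HJB feedback is optimal without any further integrability hypothesis, which answers another question of \cite{H1} within our class of models.

The idea behind uniqueness is as follows. We run the policy of a given solution, and donate capital whenever some stock is about to run out. By concavity, a donation can only lower the marginal value of the donated bundle, so this value, suitably discounted, remains a supermartingale. This bounds the expected total return to capital. Since returns are very large wherever donations are needed, the total donation is negligible, and it can be paid in advance.

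The textbook real business cycle (RBC) model violates our Inada condition in spite of its Cobb-Douglas technology. We treat it by a finer one-sector criterion (Theorem \ref{T3}). The outcome is that uniqueness fails without shocks and for every finite-state shock, but is restored by an arbitrarily small Gaussian shock (Theorem \ref{T4}).

Section 2 gives the counterexample. Section 3 sets up the model, and Section 4 contains the general results. Section 5 treats examples and related work, and Section 6 concludes.

\section{Motivation}
In the RBC model (see King, Plosser, and Rebelo \cite{KPR}), the planner solves
\begin{align}
\max~~~~~&\E\int_0^\infty e^{-\rho t}[u(c_t)-v(l_t)]dt\nonumber\\
\mbox{subject to }~&\dot k_t=e^{Z_t}k_t^\alpha l_t^{1-\alpha}-\delta k_t-c_t,\quad k_t,c_t\ge0,\quad 0\le l_t\le1,\label{RBC}
\end{align}
where $\rho,\delta>0$, $0<\alpha<1$, and $u'(c)=c^{-\beta}$ with $\beta>0$. Let $A$ be the generator of $Z$, and $u^*(p)=\max_c\{u(c)-pc\}$. The HJB equation is $\rho V=G(k,V_k,z)-\delta kV_k+AV$, where
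\[G(k,p,z)=u^*(p)+\max_l\{pe^zk^\alpha l^{1-\alpha}-v(l)\}.\]

\begin{fact}\label{F1}
Let $v(l)=-\psi\log(1-l)$ with $\psi>0$, and let $Z$ be any finite Markov chain, possibly constant. For every sufficiently small $q>0$, the HJB equation has a solution that is smooth, strictly increasing, and concave in $k\in[0,\infty)$, with $V_k(0,z)=q$ for all $z$.
\end{fact}

\begin{proof}
Optimal labor is $l=kx$, where $x>0$ solves $(1-\alpha)pe^z(1-kx)=\psi x^\alpha$. Hence $G$ is smooth on $\{k\ge0,p>0\}$, and
\[G_k=\alpha pe^zx^{1-\alpha},\quad G_p=e^zkx^{1-\alpha}-p^{-1/\beta},\quad x\le x_0(p,z):=\Big(\frac{(1-\alpha)pe^z}{\psi}\Big)^{1/\alpha}.\]
Take $q$ so small that $e^zx_0(q,z)^{1-\alpha}\le\delta$ in every state. For $0<p\le q$ we then have $0\le G_k\le\delta p$ and $s:=\delta k-G_p\ge q^{-1/\beta}$. Consider the following system for $p=(p_z(k))_z$, in the region where $p_z>0$ and $s>0$:
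\begin{equation}
s(k,p_z,z)\,p_z'=(Ap)_z+G_k(k,p_z,z)-(\rho+\delta)p_z,\qquad p_z(0)=q.\label{SYS}
\end{equation}
We have $p'(0)\le0$. Differentiation gives $p''=M(k)p'+G_{kk}/s$, where the matrix $M(k)$ has nonnegative off-diagonal entries and $G_{kk}\le0$. Such a system preserves the inequality $p'\le0$. Thus $p_z\le q$ and $s\ge q^{-1/\beta}$ throughout, and (\ref{SYS}) gives $p_z'\ge-Cp_z$. The solution is therefore global and positive.

Put $V(k,z)=u^*(q)/\rho+\int_0^kp_z$. The two sides of the HJB equation agree at $k=0$, and their derivatives agree by (\ref{SYS}).
\end{proof}

\noindent\textbf{Why does the Cobb-Douglas technology not help?} Hours fall together with capital. As a result, the net return at $k=0$ is finite:
\begin{equation}
r(p,z)=\alpha e^zx_0(p,z)^{1-\alpha}-\delta=\mathrm{const}\cdot p^{(1-\alpha)/\alpha}e^{z/\alpha}-\delta.\label{RET}
\end{equation}
It is below $\rho$ when $p$ is small. An Inada condition must therefore be placed on $G$ rather than on the production function.

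\section{Model and Definitions}
\subsection{Model}
We write $\one=(1,\dots,1)$, $e_j$ for the unit vectors, $|x|=\sum_j|x_j|$, and $\lambda\circ x=(\lambda_jx_j)_j$. The notation $x\gg0$ means $x\in\R^n_{++}$, and $x^+,x^-\ge0$ are the positive and negative parts. The letter $C$ denotes a constant that may change from line to line. The problem is
\begin{align}
\max~~~~~&\E\int_0^\infty e^{-\rho t}U(k_t,y_t,Z^z_t)dt\nonumber\\
\mbox{subject to }~&\dot k_t=y_t-\delta k_t,\quad k_t\in\R^n_+,\quad k_0=\bar k,\label{MODEL}
\end{align}
where $\rho>0$ and $\delta\ge0$. The shock takes values in a locally compact separable metric space $S$. We work on the canonical space of a finite-dimensional L\'evy process with its augmented filtration $(\mathcal F_t)$, and $\Theta_\tau$ is the shift to the increments after time $\tau$. Define
\[G(k,p,z)=\sup_{y\in\R^n}\{U(k,y,z)+p\cdot y\},\qquad H(k,p,z)=G(k,p,z)-\delta p\cdot k,\]
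and let $Y(k,p,z)$ be the set of maximizers.

\medskip\noindent\textbf{Assumption 1.} $Z^z_t(\omega)$ is jointly Borel, adapted, and c\`adl\`ag, with $Z_0^z=z$. For each bounded stopping time $\tau$, almost surely $Z^z_{\tau+\cdot}(\omega)=Z^{Z^z_\tau(\omega)}(\Theta_\tau\omega)$. If $z_m\to z$, then $Z^{z_m}\to Z^z$ in probability, uniformly on bounded time intervals.

\medskip\noindent\textbf{Assumption 2.} $U:\R^n_+\times\R^n\times S\to[-\infty,\infty)$ is upper semicontinuous, concave in $(k,y)$, nondecreasing in $k$, and nonincreasing in $y$. For $k\gg0$ and $z\in S$, $U(k,y,z)$ is finite for some $y$, and for every such $y$ and $h>0$, $U$ is continuous at $(k,y-h\one,z)$. The function $G$ is locally bounded above on $\R^n_+\times\R^n_{++}\times S$.

\medskip\noindent\textbf{Assumption 3.} If $U(\cdot,\cdot,z)$ is finite and has a supergradient at $(k,y)$, then $\lambda\mapsto U(\lambda\circ k,\lambda\circ y,z)$ is differentiable at $\lambda=\one$. If moreover $k\gg0$, then $U(k+se_j,y-se_j,z)>U(k,y,z)$ for all $j$ and $s>0$.

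\subsection{Interpretation of the Model}
Assumption 1 covers finite Markov chains and stochastic differential equations with Lipschitz coefficients, with or without jumps. No ellipticity is required. We omit the superscript of $Z^z$ when it is clear.

The function $U$ is the usual reduced form, as in Cass and Shell \cite{CS}. It is the greatest utility compatible with the stocks $k$ and the gross investment $y$, once consumption, labor, and the allocation of inputs have been optimized. It equals $-\infty$ if $y$ is infeasible, and its monotonicity expresses free disposal.

Assumption 3 asks for smoothness only when a stock and the investment in it are rescaled together. Such a rescaling preserves the sign of $y_j$, so the kink caused by irreversible investment is allowed.

\subsection{Admissibility and the Value Function}
A \textbf{plan} from $(\bar k,z)$ is a progressively measurable process $y$ with locally integrable paths, together with a path $k$ satisfying the constraints of (\ref{MODEL}). Put $U_t=U(k_t,y_t,Z_t)$ and $\mu=e^{-\rho t}dt\otimes\Pp$. A plan defined up to a stopping time $\sigma$ is \textbf{admissible up to $\sigma$} if $\int_{\{t<\sigma\}}U_t^-d\mu<\infty$. Its payoff is then $J_\sigma=\int_{\{t<\sigma\}}U_td\mu$. For $\sigma=\infty$ we call the plan admissible and write $J$. Observe that $\rho\mu\{t\ge\sigma\}=\E e^{-\rho\sigma}$.

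The \textbf{value function} $\bar V(\bar k,z)$ is the supremum of $J$ over admissible plans. It is concave and nondecreasing in $\bar k\in\R^n_+$.

\subsection{The HJB Equation}
For continuous $\varphi,\tilde\varphi:S\to\R$, we write $A\varphi=\tilde\varphi$ if $\varphi(Z^z_t)-\int_0^t\tilde\varphi(Z^z_s)ds$ is a local martingale for every $z$. For a finite chain, $A$ is the rate matrix. For a diffusion, it extends the usual operator on $C^2$.

Let $D$ denote the gradient in $k$. A function $V(k,z)$ is \textbf{regular} if $V$, $DV$, and $AV$ exist and are jointly continuous. A \textbf{classical solution} is a regular function on $\R^n_{++}\times S$ that satisfies
\begin{equation}
\rho V(k,z)=H(k,DV(k,z),z)+AV(k,z)\label{HJB}
\end{equation}
at every point. Second derivatives in $z$ are treated in Corollary \ref{C2}.

\subsection{Growth Conditions}
We write $f\prec\Phi$ if $f-\varepsilon\Phi$ is bounded above for every $\varepsilon>0$. The next two assumptions make $\bar V$ finite.

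\medskip\noindent\textbf{Assumption 4.} There is a regular function $\Phi\ge0$ on $\R^n_+\times S$, with compact sublevel sets and $D\Phi\gg0$, such that for each $\varepsilon\in(0,1]$ and some constant $C_\varepsilon$,
\[H(k,\varepsilon D\Phi,z)+\varepsilon A\Phi\le\rho\varepsilon\Phi+C_\varepsilon.\]

\noindent\textbf{Assumption 5.} For each $z$ there is a plan $(k^z,y^z)$ from $(\one,z)$, with $k_t^z\gg0$ for all $t$, such that the following holds for every $\theta\in(0,1]$. The processes $\ell_t^{\theta,z}=U(\theta k^z_t,\theta y^z_t,Z^z_t)^-$ are uniformly $\mu$-integrable as $z$ ranges over any compact set, and $\int\ell^{\theta,z}d\mu\prec\Phi(\one,z)$.

\medskip
Let $\V$ be the set of continuous $V:\R^n_{++}\times S\to\R$ that are concave in $k$, strictly increasing in each $k_j$, and satisfy
\begin{equation}
V\prec\Phi,\qquad\lim_{m\to\infty}\E\big[e^{-\rho\tau_m}V(\theta k^z_{\tau_m},Z^z_{\tau_m})^-\big]=0\label{GC}
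\end{equation}
for all $z$, $\theta\in(0,1]$, and bounded stopping times $\tau_m\uparrow\infty$. In the examples of Section 5, polynomial growth is enough for (\ref{GC}).

\section{Results}
Assumptions 1--5 are in force throughout this section.

\subsection{Lemmas and Their Proofs}
\begin{lem}\label{L1}
Let $V$ be regular and nondecreasing in $k$ on $X\times S$, where $X=\R^n_+$ or $\R^n_{++}$. If $k_t\in X$ is adapted and locally absolutely continuous, with $k_0$ constant, then $V(k_t,Z_t)-\int_0^t(DV\cdot\dot k_s+AV)ds$ is a local martingale.
\end{lem}

\begin{proof}
By localization, we may stop at a bounded time $\tau$ such that $k$ stays in a box $[a,b]\subset X$, $\int_0^\tau|\dot k|$ is bounded, $Z_t$ stays in a compact set for $t<\tau$, and $V(a,Z_\tau)$ and $V(b,Z_\tau)$ are integrable. By monotonicity, one integrable variable $\Xi$ dominates $|V(x,Z_{t\wedge\tau})|$ for all $t$ and $x\in[a,b]$.

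Along a partition $(t_i)$ stopped at $\tau$, the increment of $V(k_t,Z_t)$ is
\[\big[V(k_{t_i},Z_{t_{i+1}})-V(k_{t_i},Z_{t_i})\big]+\int_{t_i}^{t_{i+1}}DV(k_s,Z_{t_{i+1}})\cdot\dot k_sds.\]
The bracket has the same $\mathcal F_{t_i}$-conditional expectation as $\int_{t_i}^{t_{i+1}}AV(k_{t_i},Z_s)ds$. The sum of the second terms is dominated by $C+2\Xi$, since only one nontrivial interval ends at $\tau$. Let the mesh tend to zero and use the right continuity of $Z$.
\end{proof}

\begin{lem}\label{L2}
On $\R^n_{++}\times\R^n_{++}\times S$, $G$ is continuous and $Y$ is nonempty. Over a compact subset of this domain, the graph of $Y$ is compact, $H$ is Lipschitz in $p$, and
\begin{equation}
H(k',p,z)\le H(k,p,z)+C|k'-k|\quad\mbox{for all }k'\ge0.\label{HK}
\end{equation}
For $z$ in a compact set $K$ and any $N>0$,
\begin{equation}
Ny_j\le U(k,y,z)^-+|y|+C_{N,K}(1+|k|).\label{YP}
\end{equation}
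If $t\le T$ and $Z_s\in K$ for $s<t$, then every plan satisfies
\begin{equation}
|k_t|+\int_0^t|y_s|ds\le C_{K,T}\Big(1+|\bar k|+\int_0^tU_s^-ds\Big).\label{PATH}
\end{equation}
\end{lem}

\begin{proof}
For small $a>0$, $U+p\cdot y\le G(k,p+a\operatorname{sgn}y,z)-a|y|$. This coercivity and the upper semicontinuity of $U$ show that maximizers exist and that $G$ is upper semicontinuous. Testing with $y-h\one$ gives lower semicontinuity, and compactness of the graph follows. The next two claims hold because $H$ is locally bounded, convex in $p$, and concave in $k$.

In particular, $p\cdot y\le U^-+C_{p,K}(1+|k|)$ for each $p\gg0$. The choice $p=\one+Ne_j$ gives (\ref{YP}). The choice $p=2\one+\operatorname{sgn}y$ gives $|y|+2\frac{d}{dt}|k|\le U^-+C(1+|k|)$, and Gronwall's inequality yields (\ref{PATH}).
\end{proof}

\begin{lem}\label{L3}
There is a function $\Psi\ge0$, with $\Psi(x)/x\to\infty$ as $x\to\infty$, such that every plan admissible up to $\sigma$ satisfies
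\begin{equation}
J_\sigma+\int_{\{t<\sigma\}}\Psi(U_t^+)d\mu+\E\big[e^{-\rho\sigma}\Phi(k_\sigma,Z_\sigma);\sigma<\infty\big]\le\Phi(\bar k,z)+C_1/\rho.\label{EST}
\end{equation}
Moreover, $\bar V\prec\Phi$, and $\bar V$ is locally bounded on $\R^n_{++}\times S$.
\end{lem}

\begin{proof}
We may assume that $C_\varepsilon\ge C_1\ge0$. Put $\Gamma=\rho\Phi-A\Phi-D\Phi\cdot\dot k$. Assumption 4 gives $U_t\le\varepsilon\Gamma_t+C_\varepsilon$. Hence $\Gamma_t\ge U_t+\Psi(U_t^+)-C_1$, where
\[\Psi(x)=\sup_{N=1,2,\dots}\{(N-1)x-NC_{1/N}+C_1\}.\]
The local martingale $e^{-\rho t}\Phi+\int_0^te^{-\rho s}\Gamma_sds$, stopped at $\sigma$, thus has an integrable lower bound and is a supermartingale. This proves (\ref{EST}), and also $\bar V\le\varepsilon\Phi+C_\varepsilon/\rho$. Finally, $\bar V(\theta\one,z)\ge-\int\ell^{\theta,z}d\mu$.
\end{proof}

We use the following consequence repeatedly. For plans whose initial points lie in a compact set and whose payoffs are bounded below, $\int|U_t|d\mu$ is bounded and the processes $U_t^+$ are uniformly integrable.

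\begin{lem}\label{L4}
For each compact $Q\subset\R^n_+\times S$ and $\eta>0$, there is $\gamma>0$ with the following property. If a plan from $(\bar k,z)\in Q$ is admissible up to $\sigma$ and $\E e^{-\rho\sigma}\le\gamma$, then $J_\sigma\le\bar V(\bar k+\eta\one,z)+\eta$.
\end{lem}

\begin{proof}
For $\theta<\min\{\eta,1\}$, invest $(1-\theta)y_t1_{\{t<\sigma\}}+\theta y_t^z$, starting from $(1-\theta)\bar k+\theta\one$. Concavity before $\sigma$ and monotonicity after $\sigma$ give
\[\bar V(\bar k+\eta\one,z)\ge(1-\theta)J_\sigma-\theta\int\ell^{1,z}d\mu-\int_{\{t\ge\sigma\}}\ell^{\theta,z}d\mu.\]
By (\ref{EST}), $J_\sigma$ is bounded above. Choose first $\theta$ and then $\gamma$, using Assumption 5.
\end{proof}

\begin{lem}\label{L5}
Let $\sigma$ be a bounded stopping time. Every admissible plan satisfies
\begin{equation}
\E\Big[\int_\sigma^\infty e^{-\rho t}U_tdt\,\Big|\,\mathcal F_\sigma\Big]\le e^{-\rho\sigma}\bar V(k_\sigma,Z_\sigma).\label{DP1}
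\end{equation}
Every plan admissible up to $\sigma$ satisfies
\begin{equation}
J_\sigma+\E\big[e^{-\rho\sigma}\bar V(k_\sigma,Z_\sigma)\big]\le\bar V(\bar k,z),\label{DP2}
\end{equation}
with equality if it is an optimal plan.
\end{lem}

\begin{proof}
Progressive processes modulo $\mu$-null sets form a Polish space under convergence in measure. Admissibility is a Borel condition on $(\bar k,z,y)$, and $J$ is Borel. A supremum of a Borel function over the sections of a Borel set is universally measurable and admits universally measurable $\varepsilon$-maximizers \cite[Propositions 7.47 and 7.50]{BSh}.

Given $\mathcal F_\sigma$, the shifted noise has the original law, and the continuation of an admissible plan is almost surely an admissible plan from $(k_\sigma,Z_\sigma)$. This gives (\ref{DP1}).

For (\ref{DP2}), we may assume that its left side is finite. Continue the plan after $\sigma$ by the $\varepsilon$-maximizer at $(k_\sigma,Z_\sigma)$, composed with $\Theta_\sigma$. By (\ref{EST}), the conditional integral of $U^-$ over the continuation is at most $C(1+\Phi+\bar V^-)(k_\sigma,Z_\sigma)$, so the resulting plan is admissible. Letting $\varepsilon\to0$ gives (\ref{DP2}). The case of equality follows from (\ref{DP1}).
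\end{proof}

\subsection{Basic Propositions}
\begin{prop}\label{P1}
An optimal plan exists for every $\bar k\gg0$ and $z\in S$.
\end{prop}

\begin{proof}
Let $(k^m,y^m)$ be a maximizing sequence. The variables $X_m=\int_0^\infty e^{-\rho t}(U^m_t)^-dt$ are bounded in $L^1(\Pp)$. By (\ref{PATH}) and the $\sigma$-compactness of $S$, $(y^m)$ is bounded in $L^1$ for some finite measure equivalent to $\mu$.

Koml\'os's theorem \cite{KO} says that an $L^1$-bounded sequence has a subsequence all of whose subsequences converge almost everywhere in the Ces\`aro sense. By concavity, Ces\`aro means of our plans are again maximizing. Passing to such means, we may assume that $y^m\to y$ $\mu$-a.e.\ and that $\sup_mX_m<\infty$ a.s.

For almost every $\omega$, (\ref{PATH}) and (\ref{YP}) show that on bounded intervals $(y^m)$ is bounded in $L^1$ and has uniformly integrable positive parts. By Fatou's lemma, $y$ is locally integrable, and its path satisfies $k_t\ge\limsup_mk^m_t\ge0$. Assumption 2 gives $U_t\ge\limsup_mU_t^m$. Since the $(U^m)^+$ are uniformly integrable, the limit plan is admissible and optimal.
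\end{proof}

\begin{prop}\label{P2}
$\bar V$ is continuous on $\R^n_{++}\times S$.
\end{prop}

\begin{proof}
Being concave and locally bounded, $\bar V$ is locally Lipschitz in $k$, locally uniformly in $z$. Fix a compact $Q\subset\R^n_{++}\times S$ and $\eta>0$. It suffices to prove that
\begin{equation}
\bar V(\bar k,z)\le\bar V(\bar k+2\eta\one,z')+4\eta\label{CONT}
\end{equation}
whenever $(\bar k,z),(\bar k,z')\in Q$ and $\operatorname{dist}(z,z')$ is small. Let $(k,y)$ be optimal from $(\bar k,z)$. All constants below are uniform over $Q$.

Take $\gamma$ from Lemma \ref{L4} for the initial points $(\bar k+\eta\one,z')$. Decrease it so that $U^+$ has integral at most $\eta$ over sets of $\mu$-measure at most $\gamma/\rho$. By (\ref{EST}), for large $T$ and $R$, the time $\tau=T\wedge\inf\{t:\Phi(k_t,Z^z_t)\ge R\}$ satisfies $\E e^{-\rho\tau}\le\gamma/3$. Choose $a>0$ with
\begin{equation}
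(T+2)a\le\eta e^{-\delta T},\qquad a\le\rho\eta.\label{SMALL}
\end{equation}
Let $K$ be a compact neighborhood of the projection of $\{\Phi\le R\}$ to $S$. By Assumption 2, $U(a\one,-L\one,\cdot)\ge-L$ on $K$ for some $L>0$.

Let $B=\{t<\tau:U_t^-+|y_t|>N\}$ and $\Lambda_t=\int_0^t1_B(|y_s^+|+L)ds$. By (\ref{PATH}) and (\ref{YP}), $\mu(B)\le C/N$, and $y^+$ is uniformly integrable on $\{t<\tau\}$. Fix $N$ so large that
\[\int_B(U_t^++L)d\mu\le\eta,\qquad\Pp(\Lambda_T\ge a)\le\gamma/3.\]
The set of $(k,y,\zeta)$ with $\Phi\le R$, $|y|\le N$, and $U\ge-N$ is compact. By Assumption 2, there is $\iota>0$ such that, on this set, $\operatorname{dist}(\zeta,\zeta')\le\iota$ implies $\zeta'\in K$ and
\[U(k+a\one,y-a\one,\zeta')\ge U(k,y,\zeta)-a.\]

From $(\bar k+\eta\one,z')$, invest $y_t-a\one$ off $B$ and $-L\one$ on $B$. Stop at $\sigma$, the minimum of $\tau$ and the first time at which $\Lambda_t\ge a$ or $\operatorname{dist}(Z^z_t,Z_t^{z'})>\iota$. For $z'$ close to $z$, we have $\E e^{-\rho\sigma}\le\gamma$. By (\ref{SMALL}), the new capital path dominates $k_t+a\one$ up to $\sigma$. Its payoff is therefore at least $J_\sigma-2\eta\ge\bar V(\bar k,z)-3\eta$, and Lemma \ref{L4} gives (\ref{CONT}).
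\end{proof}

\begin{prop}\label{P3}
$D\bar V$ exists, is continuous, and satisfies $D\bar V\gg0$ on $\R^n_{++}\times S$.
\end{prop}

\begin{proof}
Let $(k,y)$ be optimal from $(\bar k,z)$, and let $P$ be the compact set of supergradients of $\bar V(\cdot,z)$ at $\bar k$. Write $U'_t(\xi,\zeta)$ for the directional derivative of $U(\cdot,\cdot,Z_t)$ at $(k_t,y_t)$. Suppose that $\dot\xi=\zeta-\delta\xi$ and that $(k+s\xi,y+s\zeta)$ is admissible for some $s>0$. Monotone convergence of difference quotients shows that $U_t'(\xi_t,\zeta_t)$ is integrable, with
\begin{equation}
\int U_t'(\xi_t,\zeta_t)d\mu\le p\cdot\xi_0\quad\mbox{for all }p\in P.\label{PERT}
\end{equation}

\smallskip\noindent\textbf{Step 1.} \emph{Assumption 3 applies along the plan, and $P\subset\R^n_{++}$.}

Take $\zeta_t=-1_{\{t\le T\}}\one$ and $\xi_0=(1+T)e^{\delta T}\one$. Then $\xi_t\ge\one$ on $[0,T]$, so (\ref{PERT}) and monotonicity give $U_t'(\one,-\one)<\infty$ a.e. This direction leads into the interior of the domain of $U$. Where a concave function has no supergradient, its derivative in such a direction is $+\infty$ \cite[Theorem 23.3]{RO}. Hence a supergradient exists at $(k_t,y_t)$ $\mu$-a.e., and we can define
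\[f_{j,t}=\frac{\partial}{\partial\lambda_j}U(\lambda\circ k_t,\lambda\circ y_t,Z_t)\Big|_{\lambda=\one},\qquad f_t=\sum_jf_{j,t}.\]
The same perturbation with $e_j$ in place of $\one$ gives $p_j>0$ for $p\in P$, because $k_t\gg0$ for small $t$.

\smallskip\noindent\textbf{Step 2.} \emph{$f$ is integrable, and $p\cdot\bar k\le\int fd\mu$ for all $p\in P$.}

Put $g_t=U_t'(k^z_t,y^z_t)$. Since $U_t'$ is superadditive and $U_t'(\pm(k_t,y_t))=\pm f_t$,
\[U_t'(\theta k^z_t-k_t,\theta y^z_t-y_t)=\theta g_t-f_t.\]
Assumption 5 allows us to use (\ref{PERT}) for every $\theta\in(0,1]$. Two different values of $\theta$ show that $f$ and $g$ are integrable. Now let $\theta\to0$ in $\int(\theta g-f)d\mu\le p\cdot(\theta\one-\bar k)$.

\smallskip\noindent\textbf{Step 3.} \emph{If $\underline p_j=\min_{p\in P}p_j$, then $\underline p\cdot\bar k\ge\int fd\mu$.}

Let $B_N$ be the set on which $U(k_t+k_{j,t}e_j/N,\,y_t+y_{j,t}e_j/N,\,Z_t)\ge U_t-1$ for all $j$. These sets increase to a set of full measure. For $T,\eta>0$, put
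\[\sigma_N=T\wedge\inf\Big\{t:\int_0^te^{\delta s}|y_s|1_{B_N^c}ds\ge\eta\Big\},\qquad B_N'=B_N\cap\{t<\sigma_N\}.\]
Almost surely, $\sigma_N=T$ for large $N$. Take $\zeta_t=1_{B_N'}y_{j,t}e_j$ and $\xi_0=(\bar k_j+\eta)e_j$. Then $\xi_t\ge k_{j,t}e_j$ up to $\sigma_N$, and $\xi_t\ge0$ afterwards. The perturbed plan is admissible for $s=1/N$, and (\ref{PERT}) yields
\[\int_{B_N'}f_jd\mu\le(\bar k_j+\eta)\underline p_j.\]
Sum over $j$, and let $N\to\infty$, $\eta\to0$, and $T\to\infty$.

\smallskip
Steps 2 and 3 give $(p-\underline p)\cdot\bar k\le0$ for all $p\in P$. Thus $P=\{\underline p\}$, and $\bar V(\cdot,z)$ is differentiable. When differentiable concave functions converge to a differentiable limit, their gradients converge locally uniformly \cite[Theorem 25.7]{RO}. Proposition \ref{P2} therefore implies that $D\bar V$ is continuous.
\end{proof}

\subsection{The Necessity of the HJB Equation}
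\begin{thm}\label{T1}
Under Assumptions 1--5, $\bar V$ belongs to $\V$ and is a classical solution to $(\ref{HJB})$.
\end{thm}

\begin{proof}
The second condition in (\ref{GC}) follows by applying (\ref{DP1}) to $(\theta k^z,\theta y^z)$. The other requirements for $\bar V\in\V$ have already been proved.

Fix $k\gg0$, and put $p(z)=D\bar V(k,z)$ and $\bar H(z)=H(k,p(z),z)$. Let $O\subset S$ be open and relatively compact, let $\tau$ be the exit time of $Z$ from $O$, and put $\sigma=t\wedge\tau$. For $z\in O$, define
\[\Delta(t,z)=\E\Big[e^{-\rho\sigma}\bar V(k,Z_\sigma)+\int_0^\sigma e^{-\rho s}\bar H(Z_s)ds\Big]-\bar V(k,z).\]
We show that $\Delta(t,z)=o(t)$ uniformly on $O$. For small $t$, let
\[\omega(t)=\sup\big\{\E|e^{-\rho(s\wedge\tau)}D\bar V(k',Z^z_{s\wedge\tau})-p(z)|:\ z\in O,\ s\le t,\ |k'-k|\le\sqrt t\big\}.\]
Concavity, Lemma \ref{L3}, and Assumption 5 give $|D\bar V(k',\cdot)|\prec\Phi(k+\one,\cdot)$ uniformly for $k'$ near $k$. Also, $\E\Phi(k+\one,Z^z_{s\wedge\tau})$ is bounded for $z\in O$ and $s\le1$, by Fatou's lemma. The variables in $\omega(t)$ are thus uniformly integrable. Assumption 1 and the continuity of $D\bar V$ now give $\omega(t)\to0$ as $t\to0$.

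\smallskip\noindent\textbf{Step 1.} \emph{Upper bound for $\Delta$.}

Fix $\eta>0$. By Assumption 2 and compactness, there is a Borel map $y(\cdot)$ on $O$, with finitely many values, such that
\[U(k',y(z),z)+p(z)\cdot(y(z)-\delta k')\ge\bar H(z)-\eta\]
for all $z\in O$ and $k'$ near $k$. Invest $y(Z_s)$, starting from $k$. For small $t$ we have $|\dot k_s|\le L$ up to $\sigma$, where $L$ depends on $\eta$. In (\ref{DP2}), write
\[\bar V(k_\sigma,Z_\sigma)=\bar V(k,Z_\sigma)+\int_0^\sigma D\bar V(k_s,Z_\sigma)\cdot\dot k_sds.\]
Conditioning on $\mathcal F_s$ replaces $e^{-\rho\sigma}D\bar V(k_s,Z_\sigma)$ by $e^{-\rho s}p(Z_s)$, with an error of at most $\omega(t)$. Hence $\Delta\le\eta t+Lt\omega(t)$.

\smallskip\noindent\textbf{Step 2.} \emph{Lower bound for $\Delta$.}

Take an optimal plan from $(k,z)$. The number $I=\E\int_0^\sigma|\dot k_s|ds$ is finite by (\ref{PATH}). For small $\eta$, Lemma \ref{L2} applied at the price $p(Z_s)+\eta\operatorname{sgn}\dot k_s$ gives
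\[U_s+p(Z_s)\cdot\dot k_s+\eta|\dot k_s|\le\bar H(Z_s)+C\eta+C|k_s-k|,\qquad s<\sigma,\]
with $C$ independent of $\eta$. By concavity, $\bar V(k_\sigma,Z_\sigma)\le\bar V(k,Z_\sigma)+\int_0^\sigma p(Z_\sigma)\cdot\dot k_sds$. Using equality in (\ref{DP2}) and conditioning as before, we obtain
\[-\Delta\le C\eta t+\big(Ct+\omega(t)-\eta e^{-\rho t}\big)I\le C\eta t\]
for all small $t$, uniformly in $z$.

\smallskip
The Markov property gives $|\Delta(t,z)|\le m\sup_O|\Delta(t/m,\cdot)|$ for every $m$, so $\Delta=0$. Thus $e^{-\rho t}\bar V(k,Z_t)+\int_0^te^{-\rho s}\bar H(Z_s)ds$, stopped at $\tau$, is a martingale. Letting $O\uparrow S$ and integrating by parts, we find $A\bar V=\rho\bar V-H(k,D\bar V,z)$. The right side is jointly continuous.
\end{proof}

\subsection{Sufficiency of the HJB Equation and Construction of the Solution}
For $k,p\gg0$, the marginal return to the bundle $\one$, measured in utility, is
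\[w(k,p,z)=\lim_{h\downarrow0}\frac{G(k+h\one,p,z)-G(k,p,z)}{h}\ge0.\]
Good $j$ is called \textbf{irreversible} if $y_j\ge0$ whenever $y\in Y(k,p,z)$ and $k,p\gg0$.

\medskip\noindent\textbf{Assumption 6.} Let $k^m,p^m\gg0$, $(k^m,p^m,z^m)\to(k,p,z)$, and $y^m\in Y(k^m,p^m,z^m)$. If $I=\{j:k_j=0\}$ contains no irreversible good and $\sum_{j\in I}p_j>0$, then
\[\frac{(y_j^m)^-}{1+w(k^m,p^m,z^m)}\to0\quad\mbox{for all }j\in I.\]

This is our Inada condition. It holds if, along such sequences, disinvestment stays bounded and the marginal return diverges. It is void if all goods are irreversible.

\begin{thm}\label{T2}
Under Assumptions 1--5, every classical solution $V\in\V$ satisfies $V\ge\bar V$. If Assumption 6 also holds, then $\bar V$ is the only classical solution in $\V$.
\end{thm}

We first record two pointwise inequalities. Let $V\in\V$ be a classical solution, so that $DV\gg0$. Put $\pi=\one\cdot DV$ and, for $h>0$ and $p=DV(k,z)$,
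\[W=\frac{V(k+h\one,z)-V(k,z)}h,\qquad w_h=\frac{G(k+h\one,p,z)-G(k,p,z)}h.\]
Concavity gives
\[0<\pi(k+h\one,z)\le W\le\pi,\qquad\one\cdot DW\le0,\qquad w_h\ge w(k+h\one,p,z).\]
If $y\in Y(k+h\one,p,z)$ and $\nu=y-\delta k$, then
\begin{align}
\rho V-AV-\nu\cdot DV&\le U(k+h\one,y-h\one,z),\label{I1}\\
AW+\nu\cdot DW+w_h&\le(\rho+\delta)W.\label{I2}
\end{align}
Indeed, (\ref{I1}) follows from $G(k,p,z)\le U(k+h\one,y,z)+p\cdot y$. For (\ref{I2}), put $p_h=DV(k+h\one,z)$, subtract (\ref{HJB}) at $k$ from (\ref{HJB}) at $k+h\one$, and use $G(k+h\one,p_h,z)\ge G(k+h\one,p,z)+(p_h-p)\cdot y$. This gives $\rho W-AW\ge w_h+\nu\cdot DW-\delta\one\cdot p_h$, and $\one\cdot p_h\le W$.

\begin{prop}\label{P4}
Let $V\in\V$ be a classical solution with the following property.
\begin{itemize}
\item[\rm(B)] Suppose that $k^m\gg0$, $(k^m,z^m)\to(k,z)$, $h_m\downarrow0$, the prices $p^m=DV(k^m,z^m)$ are bounded, and $y^m\in Y(k^m+h_m\one,p^m,z^m)$. If $k_j=0$, and $k_i>0$ for all irreversible $i$, then $(y^m_j)^-/(1+w(k^m+h_m\one,p^m,z^m))\to0$.
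\end{itemize}
Then $V\le\bar V$.
\end{prop}

\begin{proof}
Fix $\bar k\gg0$, $\bar z\in S$, and $\eta\in(0,1)$. Let $T,R,M,\iota>0$ be parameters, and let $a>0$ satisfy (\ref{SMALL}).

\smallskip\noindent\textbf{Step 1.} \emph{A Lipschitz policy with donations.}

Let $Q$ consist of the $(k,z)$ with $k\gg0$, $\Phi(k,z)\le R$, and $k_i\ge e^{-\delta T}\bar k_i$ for all irreversible $i$. By (B) and the relative compactness of $Q$ in $\R^n_+\times S$, there is $\varepsilon\in(0,\min_j\bar k_j)$ such that $y_j^-\le\iota(1+w_h)$ whenever
\[(k,z)\in Q,\quad k_j\le2\varepsilon,\quad h\le\varepsilon,\quad\pi(k,z)\le M+1,\quad y\in Y(k+h\one,DV(k,z),z).\]
The set $Q_\varepsilon=Q\cap\{k\ge\varepsilon e^{-\delta T}\one\}$ is compact. Fix $h\le\min\{a,\varepsilon\}$ so small that $\pi\le W+1$ on $Q_\varepsilon$. Let $\chi:\R\to[0,1]$ be Lipschitz, equal to $1$ below $\varepsilon$ and to $0$ above $2\varepsilon$. Define the donation rate $b(k,y)=\sum_j\chi(k_j)y_j^-$.

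At each point of $Q_\varepsilon$, select $y\in Y(k+h\one,DV,z)$. Keeping this $y$ fixed, on a neighborhood of the point we have
\begin{gather}
\rho V-AV-(y-\delta k)\cdot DV\le U(k+h\one,y-h\one,z)+h,\label{J1}\\
AW+(y-\delta k)\cdot DW+w_h\le(\rho+\delta)W+h,\label{J2}\\
b(k,y)\le2n\iota(1+w_h)\quad\mbox{if }W\le M.\label{J3}
\end{gather}
These follow from (\ref{I1}), (\ref{I2}), and the choice of $\varepsilon$, by continuity. Each condition defines a convex set of $y$. A finite Lipschitz partition of unity therefore yields a bounded Lipschitz map $y(k,z)$ on $\R^n\times S$ that satisfies (\ref{J1})--(\ref{J3}) on $Q_\varepsilon$ and has $y_i\ge0$ for all irreversible $i$.

With $Z=Z^{\bar z}$, $y_t=y(k_t,Z_t)$, and $b_t=b(k_t,y_t)$, solve
\[\dot k_t=y_t+b_t\one-\delta k_t,\qquad k_0=\bar k.\]
We have $\dot k_j\ge-\delta k_j$ if $k_j\le\varepsilon$ or if $j$ is irreversible. Let $\sigma$ be the minimum of $T$ and the first time at which $\Phi\ge R$, $W\ge M$, or $\int_0^tb_sds\ge a$. Then $(k_t,Z_t)\in Q_\varepsilon$ for $t<\sigma$.

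\smallskip\noindent\textbf{Step 2.} \emph{The donations are small.}

By Lemma \ref{L1}, (\ref{J2}), and $b\,\one\cdot DW\le0$, the process
\[e^{-(\rho+\delta)t}W(k_t,Z_t)+\int_0^te^{-(\rho+\delta)s}(w_h-h)ds,\]
stopped at $\sigma$, is a local supermartingale. It is bounded below, so
\[\E\Big[W(k_\sigma,Z_\sigma)+\int_0^\sigma w_hds\Big]\le L_T:=e^{(\rho+\delta)T}\big(\pi(\bar k,\bar z)+T\big).\]
Together with (\ref{J3}), this gives
\begin{equation}
\Pp\big(W(k_\sigma,Z_\sigma)\ge M\big)\le\frac{L_T}M,\qquad\Pp\Big(\int_0^\sigma b_sds\ge a\Big)\le\frac{2n\iota(T+L_T)}a.\label{DON}
\end{equation}

\smallskip\noindent\textbf{Step 3.} \emph{The donations can be paid in advance.}

Start from $\bar k+\eta\one$ and invest $y_t-h\one$, with no donations. By (\ref{SMALL}), the resulting path dominates $k_t+h\one$ up to $\sigma$. By (\ref{J1}), this plan is admissible up to $\sigma$. Let $J_\sigma$ be its payoff, and put $F=\E[e^{-\rho\sigma}\Phi(k_\sigma,Z_\sigma)]$. From (\ref{EST}) and the monotonicity of $\Phi$,
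\begin{equation}
J_\sigma+F\le\Phi(\bar k+\one,\bar z)+C_1/\rho.\label{K1}
\end{equation}
On the other hand, Lemma \ref{L1}, (\ref{J1}), and $b\pi\ge0$ give
\begin{equation}
V(\bar k,\bar z)\le J_\sigma+\eta+\E\big[e^{-\rho\sigma}V(k_\sigma,Z_\sigma)\big].\label{K2}
\end{equation}
Here the localization is removed by Fatou's lemma, since $V(k_t,Z_t)\le C+R+\Phi(k_\sigma,Z_\sigma)$ for $t\le\sigma$.

As $V\le\Phi/2+C$, (\ref{K1}) and (\ref{K2}) imply $F\le F_0$, where $F_0$ does not depend on $\eta$ or on the parameters. With (\ref{DON}), we obtain
\[\E e^{-\rho\sigma}\le e^{-\rho T}+\frac{F_0}R+\frac{L_T}M+\frac{2n\iota(T+L_T)}a.\]
This is arbitrarily small if we choose $T$, $a$, $R$, $M$, and $\iota$ in this order. Since $V-\eta\Phi$ is bounded above, (\ref{K2}) and Lemma \ref{L4} then give
\[V(\bar k,\bar z)\le\bar V(\bar k+2\eta\one,\bar z)+(3+F_0)\eta.\]
Let $\eta\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
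Let $(k,y)$ be optimal from $(\bar k,z)$. For $\theta\in(0,1)$, the plan $(1-\theta)(k,y)+\theta(k^z,y^z)$ is admissible, and its capital is at least $\theta k^z_t\gg0$. Denote its payoff by $J^\theta$. Lemma \ref{L1} and (\ref{HJB}) provide bounded stopping times $\tau_m\uparrow\infty$ with
\[V((1-\theta)\bar k+\theta\one,z)\ge J^\theta_{\tau_m}-\E\big[e^{-\rho\tau_m}V(\theta k^z_{\tau_m},Z_{\tau_m})^-\big].\]
By (\ref{GC}), the right side tends to $J^\theta\ge(1-\theta)\bar V(\bar k,z)-\theta\int\ell^{1,z}d\mu$. Letting $\theta\to0$ gives $V\ge\bar V$.

It remains to derive (B) from Assumption 6. Passing to subsequences, we may suppose that $p^m\to p$. Let $x=\sum_{j:k_j=0}e_j$, so that $k+x\gg0$. By concavity,
\[p^m\cdot x\ge V(k^m+2x,z^m)-V(k^m+x,z^m)\to V(k+2x,z)-V(k+x,z)>0.\]
Hence Assumption 6 applies to the sequence $(k^m+h_m\one,p^m,z^m)$.
\end{proof}

With one capital good, finite returns at zero can be allowed. We call capital \textbf{essential} if, for each $M$ and compact $K\subset S$, there is $\varepsilon>0$ such that $Y(k,p,z)\subset(-\infty,0]$ whenever $0<k\le\varepsilon$, $0<p\le M$, and $z\in K$. The net return at zero capital is
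\[r(p,z)=\liminf_{k\downarrow0,\ p'\to p}\frac{w(k,p',z)}{p'}-\delta\in[-\delta,\infty].\]
A lower semicontinuous $q:S\to(0,\infty]$, $q\not\equiv\infty$, is a \textbf{boundary price} if, whenever $q(z)<\infty$ and $t>0$, we have $\sup_{s\le t}q(Z^z_s)<\infty$ a.s.\ and
\begin{equation}
q(z)\ge\E\Big[\exp\Big(\int_0^t\big(r(q(Z^z_s),Z^z_s)-\rho\big)ds\Big)q(Z^z_t)\Big].\label{BP}
\end{equation}

\begin{thm}\label{T3}
Let Assumptions 1--5 hold with $n=1$, and let capital be essential. If no boundary price exists, then $\bar V$ is the only classical solution in $\V$, and $\bar V_k(0+,z)=\infty$ for all $z$.
\end{thm}

\begin{proof}
Let $V\in\V$ be a classical solution, and let $q(z)$ be the increasing limit of $\pi(k,z)$ as $k\downarrow0$. It is positive and lower semicontinuous. If $q\equiv\infty$, then $\pi\to\infty$ locally uniformly in $z$. In that case (B) is vacuous, and $V=\bar V$. It thus suffices to show that $q$ is a boundary price if it is finite somewhere.

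Let $q(z)<\infty$. Fix $t$, $M$, and a relatively compact open set $O\ni z$ with exit time $\tau$. For small $k$, put
\[\sigma=t\wedge\tau\wedge\inf\{s:\pi(k,Z_s)\ge M\}.\]
At the points $(k,Z_s)$ with $s<\sigma$, and for small $h$, essentiality gives $\nu\le0$ in (\ref{I2}). Since $DW\le0$, we get $AW+w_h\le(\rho+\delta)W$ there. Thus $W(k,Z_s)\exp\int_0^s(w_h/W-\rho-\delta)$, stopped at $\sigma$, is a positive supermartingale. Letting $h\downarrow0$, Fatou's lemma yields
\begin{equation}
q(z)\ge\E\Big[\exp\Big(\int_0^\sigma\Big(\frac{w(k,\pi(k,Z_s),Z_s)}{\pi(k,Z_s)}-\rho-\delta\Big)ds\Big)\pi(k,Z_\sigma)\Big].\label{FK}
\end{equation}
As $w\ge0$, this implies $\Pp(t<\tau,\ \sup_{s\le t}\pi(k,Z_s)>M)\le e^{(\rho+\delta)t}q(z)/M$. Letting $k\downarrow0$, $M\to\infty$, and $O\uparrow S$, we see that $\sup_{s\le t}q(Z_s)<\infty$ a.s.

Now restrict the expectation in (\ref{FK}) to the event $\{t<\tau,\ \sup_{s\le t}q(Z_s)<M\}$, on which $\sigma=t$. The same three limits and Fatou's lemma give (\ref{BP}).
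\end{proof}

We turn to the closed-loop system
\begin{equation}
\dot k_t=y_t-\delta k_t,\qquad y_t\in Y(k_t,D\bar V(k_t,Z_t),Z_t)\quad\mu\mbox{-a.e.}\label{FB}
\end{equation}

\begin{cor}\label{C1}
Let Assumptions 1--5 hold, and let $\bar k\gg0$.
\begin{itemize}
\item[\rm(i)] Every optimal plan satisfies $(\ref{FB})$ until it leaves $\R^n_{++}$.
\item[\rm(ii)] Every plan that stays in $\R^n_{++}$ and satisfies $(\ref{FB})$ is admissible and optimal.
\item[\rm(iii)] If all goods are irreversible, or if Theorem \ref{T3} applies, then optimal plans never leave $\R^n_{++}$.
\end{itemize}
\end{cor}

\begin{proof}
(i) Let $\sigma$ be a bounded localizing time before the exit. Lemma \ref{L1} and equality in (\ref{DP2}) show that the nonnegative process $G(k_t,D\bar V,Z_t)-U_t-D\bar V\cdot y_t$ has zero integral over $\{t<\sigma\}$.

(ii) By Lemmas \ref{L1} and \ref{L2}, there are bounded $\sigma_m\uparrow\infty$ such that the plan is admissible up to $\sigma_m$ and
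\[\bar V(\bar k,z)=J_{\sigma_m}+\E\big[e^{-\rho\sigma_m}\bar V(k_{\sigma_m},Z_{\sigma_m})\big].\]
From (\ref{EST}) and $\bar V\le\Phi/2+C$, the numbers $\E[e^{-\rho\sigma_m}\Phi(k_{\sigma_m},Z_{\sigma_m})]$ are bounded. Then $\bar V\prec\Phi$ gives $\liminf_mJ_{\sigma_m}\ge\bar V(\bar k,z)$. Using (\ref{EST}) again, we find $\int|U_t|d\mu<\infty$, and hence $J\ge\bar V(\bar k,z)$.

(iii) In the first case, (i) gives $k_t\ge e^{-\delta t}\bar k$. In the second, let $\sigma_m=T\wedge\inf\{t:k_t\le1/m\}$. Apply (\ref{DP2}) to the same investment started from $\bar k+s$, subtract the equality for $\bar k$, divide by $s$, and let $s\downarrow0$. This gives
\[\bar V_k(\bar k,z)\ge e^{-(\rho+\delta)T}\,\E\bar V_k(k_{\sigma_m},Z_{\sigma_m}).\]
Since $\bar V_k(k,\cdot)\to\infty$ locally uniformly as $k\downarrow0$, zero is reached by time $T$ with probability zero.
\end{proof}

\begin{cor}\label{C2}
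Let Assumptions 1--5 hold. Let $S\subset\R^d$ be open, and let $Z$ be a diffusion with locally Lipschitz coefficients and positive definite covariance. Then $\bar V$ is $C^1$ in $(k,z)$, and $\bar V(k,\cdot)\in W^{2,s}_{\rm loc}$ for all $s<\infty$. The Hessian $D_z^2\bar V$ exists and is jointly continuous if $d=1$, or if $U$ is $C^2$ near every $(k,y,z)$ with $y\in Y(k,p,z)$ and $k,p\gg0$.
\end{cor}

\begin{proof}
On a ball, the linear Dirichlet problem with continuous right side $A\bar V(k,\cdot)$ and boundary data $\bar V(k,\cdot)$ has a continuous solution in $W^{2,s}_{\rm loc}$ \cite[Corollary 9.18]{GT}. By It\^o's formula for such functions \cite[Section 2.10]{KR}, it has the same representation at the exit time as $\bar V(k,\cdot)$, so the two coincide. Interior $W^{2,s}$ estimates bound $\bar V(k,\cdot)$ in $C^{1,1/2}$, locally uniformly in $k$. Hence $D_z\bar V$ is jointly continuous. If $d=1$, we can solve (\ref{HJB}) for $\bar V_{zz}$.

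In the remaining case, take an optimal plan from $(k,z)$, and let $\tau$ be its exit time from a compact neighborhood of this point. Before $\tau$, $(k_t,y_t,Z_t)$ lies in a compact set near which $U$ is $C^2$, by Corollary \ref{C1}(i) and Lemma \ref{L2}. Also, $\Pp(\tau<t)\le Ct$.

For small $x\in\R^n$, put $t_0=|x|^{1/2}$ and perturb the capital path by $\pm(1-t/t_0)x$. Investment changes by $O(|x|^{1/2})$. Applying (\ref{DP2}) at $\tau\wedge t_0$, we obtain
\[2\bar V(k,z)-\bar V(k+x,z)-\bar V(k-x,z)\le C|x|t_0+C|x|\Pp(\tau<t_0)\le C|x|^{3/2},\]
locally uniformly. Together with concavity, this makes $D\bar V$ H\"older continuous of order $1/2$ in $k$. Comparing with difference quotients of step $h$ gives
\[|D\bar V(k,z)-D\bar V(k,z')|\le C(h^{1/2}+|z-z'|/h).\]
Thus $D\bar V$, and with it $A\bar V$, is locally H\"older continuous of order $1/3$ in $z$. Interior Schauder estimates \cite{GT} bound $\bar V(k,\cdot)$ in $C^{2,1/3}$, locally uniformly in $k$, and the claim follows.
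\end{proof}

\section{Discussions}
\subsection{Examples}
Let $\delta>0$, and let $u$ be as in Section 2, with $u(c)=-\infty$ for $c<0$. The shock is either a finite chain in $\R^d$ or a mean-reverting Ornstein-Uhlenbeck process in $\R^d$.

\medskip\noindent\textbf{Example 1} (RBC model). Here $U=\max_l\{u(e^zk^\alpha l^{1-\alpha}-y)-v(l)\}$, where $v(l)=-\psi\log(1-l)$ or $v(l)=\psi l^{1+\phi}$, with $\psi,\phi>0$.

\medskip\noindent\textbf{Example 2} (many sectors, irreversible investment). Sector $i=0,\dots,n$ produces $e^{z_i}l_i^{\alpha_{i0}}\prod_jx_{ij}^{\alpha_{ij}}$, with positive exponents that sum to one. The constraints are $\sum_il_i\le1$ and $\sum_ix_{ij}\le k_j$, and sector $i\ge1$ must produce at least $y_i$. The output $c$ of sector $0$ is consumed, and $U=\max u(c)$. Put $\alpha=\max_i(1-\alpha_{i0})$.

\medskip\noindent\textbf{Example 3} (reversible investment with adjustment costs). Here
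\[U=u\Big(e^z\prod_jk_j^{\alpha_j}-\frac12\sum_j\big[((1+y_j)^+)^2-1\big]\Big),\qquad\alpha_j>0,\quad\alpha=\sum_j\alpha_j<1.\]

\noindent\emph{Assumptions 2 and 3.} Assumption 2 follows from the compactness of the allocations and from the slack created by reducing $y$. If optimal consumption is zero, a step of size $s$ in the direction $(\one,-\one)$ makes consumption of order at least $s$ feasible. Since $u'(0)=\infty$, a supergradient can exist only where $c>0$.

At such a point, the concave function $\lambda\mapsto U(\lambda\circ k,\lambda\circ y,z)$ is touched from below by a differentiable function, and so it is differentiable. To see this in Example 1, keep $l$ fixed. In Example 2, multiply the inputs of each sector $i\ge1$ by $\lambda_i$ and give the remainder to sector $0$. In Example 3, the function itself is differentiable. The strict inequality in Assumption 3 is clear.

\medskip\noindent\emph{Assumptions 4 and 5.} For a large $C_0$, put $g(k,z)=C_0^{-1}e^{-|z|}\min\{1,k_1,\dots,k_n\}^\alpha$. In all three examples,
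\[U\le u\big(C_0e^{|z|}(1+|k|)^\alpha-\one\cdot y\big),\qquad U\ge u(g)-C_0\ \mbox{ if }y\le g\one.\]
Take
\[\Phi=(1+|k|)^m+\exp\big(N\sqrt{1+z^\top Bz}\big),\qquad m\ge2,\]
where $B$ is a positive definite Lyapunov matrix for the drift of $Z$, or the identity for a chain. Then $A\Phi$ is bounded above. The first inequality gives
\[G(k,\varepsilon D\Phi,z)\le u^*(\varepsilon)+\varepsilon mC_0e^{|z|}(1+|k|)^{m-1+\alpha}.\]
Assumption 4 follows from Young's inequality when $N$ is large.

Next, let $k^z_t=\xi_t\one$, where $\dot\xi=g(\xi\one,Z)-\delta\xi$ and $\xi_0=1$. While $\xi<1$, the quantity $\xi^{1-\alpha}$ solves a linear equation. It follows that
\[1/\xi_t\le C\exp\Big(C\sup_{(t-1)^+\le s\le t}|Z_s|\Big).\]
Every moment of the right side is at most $Ce^{C|z|}$, uniformly in $t$. Since $\theta g(k,z)\le g(\theta k,z)$, we have $\ell^{\theta,z}\le C_0+u(\theta g)^-$. This gives Assumption 5 for large $N$.

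Say that $V$ has \textbf{polynomial growth} if, for some $C$,
\[-C\Big(e^{|z|}+\sum_jk_j^{-1}\Big)^C\le V(k,z)\le C\big(e^{|z|}+|k|\big)^C.\]
The bounds above show that $\bar V$ has polynomial growth. For any such $V$, summing over unit time intervals shows that $\sup_te^{-\rho t/2}V(\theta k^z_t,Z_t)^-$ is integrable. Hence $V$ satisfies (\ref{GC}) once $m$ and $N$ are large.

\medskip\noindent\emph{Assumption 6.} In Example 2, all goods are irreversible. In Example 3, maximizers satisfy $y_j\ge-1$, consumption is locally bounded, and $w\ge u'(c)e^z\,\one\cdot D\prod_jk_j^{\alpha_j}$. By concavity, the lower limit of the last factor at a boundary point $k$ is at least $s^{-1}\prod_j(k_j+s)^{\alpha_j}\ge s^{\alpha-1}$ for every $s>0$. Thus $w\to\infty$, even at corners.

In Examples 2 and 3, therefore, $\bar V$ is the only strictly increasing concave classical solution of polynomial growth.

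\subsection{The Real Business Cycle Model}
\begin{thm}\label{T4}
In $(\ref{RBC})$, let $Z$ be a finite chain, or let $dZ=-\kappa Zdt+\varsigma dB_t$ with $\kappa,\varsigma>0$ and $B_t$ a Brownian motion. Consider classical solutions of polynomial growth that are strictly increasing and concave in $k$. In both cases below, $\bar V$ is the least such solution.
\begin{itemize}
\item[\rm(i)] If $v(l)=\psi l^{1+\phi}$, it is the only one.
\item[\rm(ii)] If $v(l)=-\psi\log(1-l)$, it is the only one for the Ornstein-Uhlenbeck shock, whereas there is a continuum of them for every finite chain.
\end{itemize}
\end{thm}

\begin{proof}
Minimality follows from Theorems \ref{T1} and \ref{T2}.

For (i), let $k\to0$ while $(p,z)$ converges in $\R_{++}\times S$. Investment is bounded below, since $y\ge-p^{-1/\beta}$. Optimal labor satisfies $l=1$ or $(1-\alpha)pe^z(k/l)^\alpha=v'(l)$. As $v'(0)=0$, this forces $l/k\to\infty$. Hence $w=\alpha pe^z(l/k)^{1-\alpha}\to\infty$, and Assumption 6 holds.

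For (ii), the finite case is Fact \ref{F1}. In the other case, capital is essential because $y\le e^zk^\alpha-p^{-1/\beta}$, and $r$ is given by (\ref{RET}). Suppose that $q$ is a boundary price. Below, $c$ denotes various positive constants.

Being positive and lower semicontinuous, $q$ is at least $c$ on $[-1,1]$. For $t=1+\kappa^{-1}\log(1+|z|)$, we have $\Pp(|Z_t^z|\le1)\ge c$. Since $r\ge-\delta$, (\ref{BP}) gives
\[q(z)\ge c(1+|z|)^{-N},\qquad N=(\rho+\delta)/\kappa.\]
Because $1/\alpha>1$, (\ref{RET}) now yields $r(q(z),z)+\delta\ge c(e^z-1)$ wherever $q$ is finite. Take such a point $z$, and let $X=\int_0^1Z^z_sds$. By (\ref{BP}) and Jensen's inequality,
\[\E\big[\exp(ce^X)(1+|Z_1|)^{-N}\big]<\infty.\]
The Cauchy-Schwarz inequality then gives $\E\exp(ce^X/2)<\infty$. This is false for a nondegenerate Gaussian variable $X$. Hence no boundary price exists, and Theorem \ref{T3} applies.
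\end{proof}

Thus, replacing the Gaussian shock by a finite chain, however fine, creates spurious solutions that cannot be rejected on grounds of smoothness, monotonicity, concavity, or polynomial growth.

\subsection{Comparison with Related Literature}
The closest work is Hosoya \cite{H1,H2}, from which we take the problem and the idea of working in a class of increasing concave functions. For the deterministic Ramsey model with net production function $f$, the criterion of Theorem \ref{T3} becomes his condition $f'(0+)>\rho$. He also permits technologies with kinks in $k$, which Assumption 3 generally excludes, so his theorems are not formally special cases of ours.

For stochastic models, Morimoto and Zhou \cite{MZ}, Huang and Khalili \cite{HK}, and Strulovici and Szydlowski \cite{SS} obtain classical solutions when there is a single state variable that is itself diffusive. Liu, Sethi, Wong, and Yam \cite{LSWY} study a finite-horizon model with capital and population. Federico, Ferrari, and Rosestolato \cite{FFR} prove differentiability of semiconvex supersolutions in the directions of the noise. The difficulty here lies in the other directions.

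Rinc\'on-Zapatero and Santos \cite{RS} removed the interiority hypothesis of \cite{BS} for deterministic models. Our proof of Proposition \ref{P3} draws on two older ideas: the valuation of capital by its dividends, as in Hayashi \cite{HA}, and the rescaling of an optimal path, as in Kamihigashi's work on transversality conditions \cite{KA}.

Under state constraints, uniqueness is normally obtained by imposing an inequality on the boundary; see Soner \cite{SO} and Katsoulakis \cite{KT}. The extremality of the constrained solution, and its connection with an infinite boundary derivative, are known in other settings from Capuzzo-Dolcetta and Lions \cite{CL} and Lasry and Lions \cite{LL}. Shape restrictions select solutions in Goebel \cite{GO}, for deterministic convex problems, and in Brunovsk\'y, \v Cern\'y, and Winkler \cite{BCW} and Zhu \cite{ZH}, for equations on a half-line. We know of no earlier result in which concavity replaces the boundary condition for stochastic models with several capital goods.

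\section{Concluding Remarks}
For concave planning problems with exogenous Markov shocks, the HJB equation characterizes the value function in every dimension. It is the least solution in $\V$, and the only one under an Inada condition or irreversibility.

Some questions remain. Assumption 6 and the criterion of Theorem \ref{T3} are sufficient for uniqueness, and Fact \ref{F1} shows that they cannot simply be dropped, but we have not proved a general converse. When there are several diffusive shocks and investment is at a corner, we obtain continuity of $A\bar V$, but not of each second derivative in $z$. Controlled volatility, and equilibria that do not solve a planning problem, lie outside our framework.

\end{document}
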